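# Equal powers of linear orders: Sierpiński's square–cube problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1958 Sierpiński asked whether two linear orders can have isomorphic squares but non-isomorphic cubes, and whether they can have isomorphic cubes but non-isomorphic squares. We answer both questions affirmatively, with countable examples. We then determine all sets of the form $\{n: X^n\cong Y^n\}$: they are exactly the Arf submonoids of $\mathbb N$. The construction has parallels with the promise-closure method with which Bowler, Erde, Heinig, Lehner and Pitz built non-reconstructible graphs.

## 1. Introduction

For linear orders $X$ and $Y$, let $XY$ be the lexicographic product, obtained by replacing each point of $X$ with a copy of $Y$. Sierpiński [10, pp. 232, 251] posed five questions about this product. In our convention they read as follows.

1. Are there $X,Y$ with $X^2\cong Y^2$ but $X^3\not\cong Y^3$?
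2. Are there $X,Y$ with $X^3\cong Y^3$ but $X^2\not\cong Y^2$?
3. Is there $X$ with $X\cong X^3$ but $X\not\cong X^2$?
4. Are there non-isomorphic orders that divide each other on both sides?
5. Are there non-isomorphic countable orders that are right-hand divisors of each other?

**Previous results.** Davis and Sierpiński [4] gave non-isomorphic orders with isomorphic squares. In the classical examples, such as $\mathbb Q\omega$ and $(\mathbb Q+1)\omega$, all higher powers agree too. Ervin answered Question 3 negatively [5] and Question 4 positively [6]. His papers leave Questions 1 and 2 open, and I know of no later solution of either, in any cardinality.

**New results.** Let $\mathbb N=\{0,1,2,\dots\}$ and $X^0=1$, and put
$$\Sigma(X,Y)=\{n\in\mathbb N: X^n\cong Y^n\}.$$

**Theorem 1.** *Questions 1 and 2 have positive answers among countable orders. More precisely:*

*(a) There are countable $X,Y$ with $\Sigma(X,Y)=\{0,2,4,6,\dots\}$.*

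*(b) There are countable $X,Y$ with $\Sigma(X,Y)=\{0,3,4,5,\dots\}$.*

Call $\Sigma\subseteq\mathbb N$ an *Arf monoid* if $0\in\Sigma$ and
$$p+q-r\in\Sigma\quad\text{whenever } p,q,r\in\Sigma \text{ and } r\le\min(p,q).$$
Apart from $\{0\}$, these are the positive integer multiples of the Arf numerical semigroups, which originate in the theory of curve singularities [1].

**Theorem 2.** *A set $\Sigma\subseteq\mathbb N$ equals $\Sigma(X,Y)$ for some linear orders $X,Y$ if and only if it is an Arf monoid. The orders can be taken of cardinality at most $2^{\aleph_0}$.*

For example, for $m,n\ge1$, the implication $X^m\cong Y^m\Rightarrow X^n\cong Y^n$ holds for all linear orders exactly when $m$ divides $n$. There are also orders whose positive powers agree exactly at the exponents $5,8,10,11,12,\dots$. The Arf condition is necessary in every monoid. So linear orders satisfy no implications between the equations $x^n=y^n$ beyond those forced by associativity.

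Theorem 2 follows from a general construction of orders with prescribed relations between their products.

**Theorem 3.** *Let $G,V$ be countable abelian groups and let $\lambda,\rho:G\to V$ be homomorphisms. There are linear orders $X_v$ $(v\in V)$, of cardinality at most $2^{\aleph_0}$, such that for every $n\ge1$,*
$$X_{v_1}\cdots X_{v_n}\cong X_{w_1}\cdots X_{w_n}$$
*if and only if there are $g_0,\dots,g_n\in G$ with*
$$g_0=g_n=0,\qquad w_i-v_i=\lambda(g_{i-1})+\rho(g_i)\quad(1\le i\le n).\tag{1}$$

For completeness, Section 7 gives a short proof, by known methods, that the answer to Question 5 is negative.

**Method.** Bowler, Erde, Heinig, Lehner and Pitz [2, 3] construct non-isomorphic graphs that become isomorphic when corresponding vertices are deleted. Our construction resembles theirs, with multiplication in place of vertex deletion. The resemblance has three parts.

* *Promise closure.* Colour some placeholders, promise that equally coloured placeholders will receive the same structure, and substitute indefinitely to keep all the promises. Our promises are equation (6) below.
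* *Compatible gluing.* Attach a second structure along the colours, so that the promised isomorphisms extend. We attach the orders $F_v$ of equation (5).
* *Markers.* Exclude unwanted isomorphisms by using the lengths of maximal bare paths. We use the lengths of maximal finite runs of certain cuts.

From Ervin [5] we take the idea of solving substitution equations on tail-equivalence classes of sequences. The use of closed unbounded sets to obstruct shifts follows his construction of orders with $A^2X\cong X\not\cong AX$. The proofs below use only the standard facts in Section 2.

## 2. Conventions

We write $\sum_{i\in I}B_i$ for an ordered sum. Products are associative, and $(\sum B_i)Z\cong\sum B_iZ$. A positive integer $m$ also denotes the $m$-point order, so $mZ=Z+\dots+Z$. The order types of the natural numbers, negative integers, integers and rationals are $\omega,\omega^*,\zeta,\eta$.

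Let $C$ be a nonempty countable set of colours. By Skolem's theorem, there is, up to isomorphism, exactly one nonempty countable $C$-coloured order without endpoints in which every colour occurs between any two points (see [9, Ch. 7]). Replacing each point of colour $c$ by a nonempty order $B_c$ gives the *shuffle* $\operatorname{Sh}(B_c:c\in C)$. It depends only on the set of isomorphism types of the $B_c$, and
$$\operatorname{Sh}(B_c:c\in C)\,Z\cong\operatorname{Sh}(B_cZ:c\in C).$$

An order is *scattered* if it contains no copy of $\eta$. The *scattered classes* of an order are the classes of the equivalence relation "the interval between $x$ and $y$ is scattered". Isomorphisms preserve these classes.

A *club* is a closed unbounded subset of $\omega_1$. A set is *stationary* if it meets every club, and then it meets every club in an unbounded set. We use Ulam's theorem that $\omega_1$ can be partitioned into countably infinitely many stationary sets, and hence also into any positive finite number of them (see [8, Ch. 8]).

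## 3. The countable examples

### Proof of Theorem 1(a)

Put
$$P=\zeta+\omega,\qquad Q=\omega^*+\zeta,\qquad S=\operatorname{Sh}(P+Q,\;Q+P),$$
$$X=P+S+Q,\qquad Y=Q+S+P.$$
By Skolem's theorem,
$$\omega X=P+S+(Q+P)+S+(Q+P)+\cdots\cong P+S.$$
In the same way, $\omega^*X\cong S+Q$ and $\zeta X\cong S$. Symmetrically, $\omega Y\cong Q+S$, $\omega^*Y\cong S+P$ and $\zeta Y\cong S$. Therefore
$$PX\cong S+P+S\cong QY,\qquad QX\cong S+Q+S\cong PY.\tag{2}$$

We track the powers using orders $W$ whose points are placeholders coloured red or blue. Let $r$ and $b$ be the red and blue one-point orders, and let $\mathbf S=\operatorname{Sh}(r+b,\,b+r)$, regarded as a coloured order. Define three operations:

* $\overline W$ is $W$ with the two colours exchanged.
* $\theta W$ is obtained by replacing each red point with $\mathbf S+r+\mathbf S$ and each blue point with $\mathbf S+b+\mathbf S$.
* $\langle W\rangle$ is the uncoloured order obtained by replacing each red point with $P$ and each blue point with $Q$.

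Since $\overline{\mathbf S}\cong\mathbf S$, we have $\overline{\theta W}\cong\theta\overline W$. By (2),
$$\langle W\rangle X\cong\langle\theta W\rangle,\qquad \langle W\rangle Y\cong\langle\theta\overline W\rangle.$$
Let $T=r+\mathbf S+b$. Then $X\cong\langle T\rangle$ and $Y\cong\langle\overline T\rangle$. Induction gives, for $n\ge1$,
$$X^n\cong\langle\theta^{n-1}T\rangle,\qquad
Y^n\cong\begin{cases}\langle\theta^{n-1}T\rangle&n\text{ even},\\ \langle\theta^{n-1}\overline T\rangle&n\text{ odd}.\end{cases}$$
Thus the even powers agree.

For the odd powers, we claim that
$$\langle\theta W\rangle\cong\langle\theta W'\rangle\quad\Longrightarrow\quad W\cong W'\text{ as coloured orders}.\tag{3}$$
The order $\langle\theta W\rangle$ is a $W$-indexed sum of orders $S+P+S$ and $S+Q+S$. Its scattered classes are the middle copies of $P$ and $Q$, together with the blocks $P+Q$ and $Q+P$ of the shuffles. Indeed, these sets are scattered and convex, and a copy of $\eta$ lies between any two of them.

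The orders $P$ and $Q$ each have two classes under the relation of being at finite distance, of types $(\zeta,\omega)$ and $(\omega^*,\zeta)$ respectively. The orders $P+Q$ and $Q+P$ each have four. Hence the scattered classes of type $P$ or $Q$ recover $W$ with its colouring. This proves (3).

In particular, $\theta W\cong\theta W'$ also implies $W\cong W'$. If $X^n\cong Y^n$ for an odd $n\ge3$, we therefore get $T\cong\overline T$. This is false, because their least points have different colours. Finally, $X\not\cong Y$ because $X^3\not\cong Y^3$. ∎

### Proof of Theorem 1(b)

This time put
$$J=\zeta+\omega^*+(1+\eta+1)+\omega+\zeta,\qquad S=\operatorname{Sh}(\zeta,\,2\zeta,\,J),$$
$$X=\zeta+S+2\zeta,\qquad Y=2\zeta+S+\zeta.$$
Regrouping gives $\zeta X\cong\zeta Y\cong W$, where $W=\zeta(S+3\zeta)$. Also,
$$(1+\eta+1)X=\zeta+\big[S+2\zeta+\eta(\zeta+S+2\zeta)+\zeta+S\big]+2\zeta\cong X,$$
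since the bracket is isomorphic to $S$ by Skolem's theorem. Hence
$$JX\cong(\zeta+\omega^*+1+\omega+\zeta)X\cong3W.$$
The same argument gives $JY\cong3W$. With $H=\operatorname{Sh}(1,2,3)$, it follows that $SX\cong SY\cong HW$. Thus
$$X^2\cong(1+H+2)W,\qquad Y^2\cong(2+H+1)W.$$

Let $Z$ be a nonempty countable order without endpoints. Then
$$Z(1+H+2)\cong H\cong Z(2+H+1).$$
To see this, merge the two end blocks that meet at each adjacent pair of points of $Z$ into one block of size 3. All blocks now have size 1, 2 or 3. There is no first or last block, and all three sizes occur between any two blocks. Skolem's theorem applies.

Taking $Z=X^{n-2}$ and $Z=Y^{n-2}$ gives $X^n\cong HW\cong Y^n$ for all $n\ge3$.

It remains to distinguish the squares. We have
$$X^2\cong I(S+3\zeta),\quad Y^2\cong I'(S+3\zeta),\qquad I=(1+H+2)\zeta,\quad I'=(2+H+1)\zeta.$$
Every point of $I$ or $I'$ has an immediate successor. So each displayed copy of $3\zeta$ lies immediately between two copies of $S$ and is a scattered class. The other scattered classes have type $\zeta$, $2\zeta$, $\zeta+\omega^*$, $\omega+\zeta$ or $1$, and none of these is $3\zeta$.

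Consequently $X^2\cong Y^2$ would imply $I\cong I'$. But the first scattered class of $I$ is $\zeta$, while that of $I'$ is $2\zeta$. Hence $X^2\not\cong Y^2$, and so also $X\not\cong Y$. ∎

## 4. The construction for Theorem 3

Fix $G,V,\lambda,\rho$ as in Theorem 3.

**The alphabet.** Let $\Lambda$ be obtained from $\omega_1$ by replacing each point with $[0,1)\cap\mathbb Q$. Identify $\alpha<\omega_1$ with $(\alpha,0)$. Let
$$A=\{-\xi:0<\xi\in\Lambda\}\cup\Lambda,$$
where the negative half is ordered in reverse and lies below $\Lambda$.

The order $A$ is dense, has no endpoints, and has countable bounded intervals. The ordinals $\alpha<\omega_1$ are cofinal in $A$, and each nonzero limit ordinal is the supremum in $A$ of the smaller ordinals. The symmetric statements hold for the points $-\alpha$.

Partition $\omega_1$ into stationary sets $E_g$ $(g\in G)$. Define the *weight* $c:A\to G$ by $c(\alpha)=c(-\alpha)=g$ for $\alpha\in E_g$, and $c(a)=0$ for all other letters. The weight $c(t)$ of a finite word $t$ is the sum of the weights of its letters. We write $u|k$ for the prefix of $u$ of length $k$.

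**The branches and their colours.** Let $U$ be the lexicographically ordered set of all $u\in A^\omega$ such that

* $u$ is not eventually periodic, and
* every $g\in G$ equals $c(u|k)$ for infinitely many $k$.

The set $U$ is nonempty. For each finite word $t$, we have $tu\in U$ if and only if $u\in U$.

There is a map $\chi:U\to G$ such that, for all finite words $t$ and all $u\in U$,
$$\chi(tu)=c(t)+\chi(u).\tag{4}$$
To define it, let $\sigma$ delete the first letter of a sequence. Call $u,u'$ *tail-equivalent* if $\sigma^ku=\sigma^lu'$ for some $k,l$. Choose a representative $z$ of each class in $U$ and put
$$\chi(t\,\sigma^kz)=c(t)-c(z|k).$$
Suppose $t\,\sigma^kz=t'\sigma^{k'}z$ with $|t|\le|t'|$. Since $z$ is not eventually periodic, $k'-k=|t'|-|t|$. Thus $t'$ is $t$ followed by the letters that extend $z|k$ to $z|k'$. So $\chi$ is well defined, and (4) follows.

**The stopping sets.** For $g\in G$, let $K_g$ be the set of nonempty finite words of weight $g$ that have no shorter nonempty prefix of weight $g$. Order it lexicographically. Every $u\in U$ has exactly one prefix in $K_g$. Hence concatenation is an order isomorphism $K_gU\to U$.

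**The orders.** Fix an injection $m:V\to\{3,4,5,\dots\}$, and define
$$F_v=\operatorname{Sh}\big(m(v+\rho g)\,K_g: g\in G\big),\qquad X_v=\sum_{u\in U}F_{v-\lambda\chi(u)}.\tag{5}$$
These orders have cardinality at most $\aleph_1^{\aleph_0}=2^{\aleph_0}$. By (4), they keep the promises
$$X_v\cong\sum_{a\in A}X_{v-\lambda c(a)}.\tag{6}$$
Unfolding the promises until the weight first equals $g$ gives
$$X_{v+\lambda g}\cong\sum_{t\in K_g}\sum_{u\in U}F_{v+\lambda g-\lambda\chi(tu)}=\sum_{t\in K_g}\sum_{u\in U}F_{v-\lambda\chi(u)}= K_gX_v.\tag{7}$$

**Condition (1) is sufficient.** By (7),
$$F_vX_w\cong\operatorname{Sh}\big(m(v+\rho g)\,X_{w+\lambda g}:g\in G\big).$$
For $d\in G$, replacing $(v,w)$ by $(v+\rho d,\,w+\lambda d)$ merely reindexes this shuffle. Hence $F_vX_w\cong F_{v+\rho d}X_{w+\lambda d}$. Apply this with $v-\lambda\chi(u)$ in place of $v$, and sum over $u\in U$. We obtain
$$X_vX_w\cong X_{v+\rho d}\,X_{w+\lambda d}.$$
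Given (1), apply this move to factors $i$ and $i+1$ with $d=g_i$, for $i=1,\dots,n-1$. This transforms $X_{v_1}\cdots X_{v_n}$ into $X_{w_1}\cdots X_{w_n}$.

## 5. There are no other isomorphisms

Let $M$ be $U$ or one of the sets $K_g$. A finite word is *inner* for $M$ if it is a proper prefix of a member of $M$. The empty word is always inner, and every finite word is inner for $U$.

If $t$ is inner and $a\in A$, then $ta$ is a prefix of a member of $M$. For $M=K_g$, either $ta\in K_g$, or one more letter of suitable weight produces a member of $K_g$.

By a *sum over $M$* we mean an order $Z=\sum_{p\in M}B_p$ with all $B_p$ nonempty. Let $Z(t)$ be the union of those $B_p$ for which $t$ is a prefix of $p$. This set is convex. For inner $t$ we have
$$Z(t)=\sum_{a\in A}Z(ta),$$
with all summands nonempty. So for inner $t$, the order $Z(t)$ has no countable cofinal or coinitial subset. This applies in particular to $Z$ itself.

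### 5.1 Following an isomorphism along a branch

Write ${\downarrow}C$ and ${\uparrow}C$ for the initial and final segments generated by a set $C$. Let $Z,Z'$ be sums over $M,M'$, and let $f:Z\to Z'$ be an isomorphism. Suppose $Z(t)$ and $Z'(t)$ are nonempty. Call $t$ *right-matched* if $f({\downarrow}Z(t))={\downarrow}Z'(t)$, and *left-matched* if $f({\uparrow}Z(t))={\uparrow}Z'(t)$. The empty word is both.

**Lemma 4.** *Let $t$ be inner for both $M$ and $M'$. If $t$ is right-matched, then $t\alpha$ is left-matched for all $\alpha$ in some club. If $t$ is left-matched, then $t(-\alpha)$ is right-matched for all $\alpha$ in some club.*

*Proof.* By symmetry it suffices to prove the first statement. Put
$$L_\alpha=f\big(Z\setminus{\uparrow}Z(t\alpha)\big),\qquad L'_\alpha=Z'\setminus{\uparrow}Z'(t\alpha).$$
Both are increasing $\omega_1$-sequences of proper initial segments of ${\downarrow}Z'(t)$. Both are continuous at limit ordinals and have union ${\downarrow}Z'(t)$.

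For each $\alpha$ we can therefore choose $\alpha'>\alpha$ with $L_\alpha\subseteq L'_{\alpha'}$ and $L'_\alpha\subseteq L_{\alpha'}$. The nonzero limit ordinals $\delta<\omega_1$ closed under $\alpha\mapsto\alpha'$ form a club. For these, continuity gives $L_\delta=L'_\delta$, which says that $t\delta$ is left-matched. ∎

**Lemma 5.**

*(a) If $K_g\cong K_h$, then $g=h$.*

*(b) If $\sum_{u\in U}B_u\cong\sum_{u\in U}B'_u$, with all summands nonempty, then $B_u\cong B'_u$ for some $u\in U$.*

*Proof.* (a) Regard $Z=K_g$ and $Z'=K_h$ as sums of one-point orders. By Lemma 4 and stationarity, some one-letter word $\alpha$ of weight $g$ is left-matched. The set $Z(\alpha)$ is a single point, so $Z'(\alpha)$ has a least point. If $h\ne g$, then $\alpha$ is inner for $K_h$, and $Z'(\alpha)$ has no least point. Hence $h=g$.

(b) Let $f:Z\to Z'$ be an isomorphism between the two sums. Fix a sequence $h_1,h_2,\dots$ listing every element of $G$ infinitely often. Using Lemma 4 and stationarity, choose ordinals $\alpha_0<\alpha_1<\cdots$ recursively so that
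$$u=(\alpha_0,-\alpha_1,\alpha_2,-\alpha_3,\dots)$$
has the following properties: $c(u|k)=h_k$ for $k\ge1$, and $u|k$ is right-matched for even $k$ and left-matched for odd $k$.

The letters of $u$ are distinct, so $u\in U$. The sets $Z(u|k)$ are convex and decreasing. Therefore
$$B_u=\bigcap_kZ(u|k)=\bigcap_{k\text{ even}}{\downarrow}Z(u|k)\ \cap\bigcap_{k\text{ odd}}{\uparrow}Z(u|k).$$
The same formula holds in $Z'$, so $f(B_u)=B'_u$. ∎

### 5.2 Recognising the markers

A *cut* of an order is a partition $(L,R)$ into nonempty sets with $L<R$. It *splits* a convex set if both sides meet that set. A cut is a *seam* if $L$ has no countable cofinal subset and $R$ has no countable coinitial subset.

**Lemma 6.** *In a shuffle, and in a sum over $U$ or $K_g$, every seam splits one of the summands.*

*Proof.* A cut of a shuffle that splits no summand induces a cut of $\mathbb Q$. Either the lower side of that cut has no maximum or its upper side has no minimum. Accordingly, $L$ has a countable cofinal subset or $R$ has a countable coinitial subset.

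Now let $Z=\sum_{p\in M}B_p$, and let $(L,R)$ be a cut that splits no $B_p$. The finite words $t$ for which it splits $Z(t)$ are all inner. They include the empty word, are closed under taking prefixes, and form a chain.

Suppose this chain has a longest member $t$. Then the cut induces a cut of $A$ through $Z(t)=\sum_aZ(ta)$. Since $A$ is dense and has countable bounded intervals, the argument given for $\mathbb Q$ applies.

Otherwise the chain consists of the finite prefixes of some $u\in A^\omega$. The set $\bigcap_kZ(u|k)$ is either empty or a summand, so it is not split. By symmetry, assume it is disjoint from $L$. Choose $x_k\in L\cap Z(u|k)$ for each $k$. Every $x\in L$ lies outside some $Z(u|k)$. This set is convex and meets $R$, so $x<x_k$. Thus $\{x_k:k\in\mathbb N\}$ is cofinal in $L$.

In no case is the cut a seam. ∎

Call every seam a *$0$-seam*. A *$(k+1)$-seam* is a seam $(L,R)$ such that every nonempty final segment of $L$ is split by a $k$-seam. These notions are preserved by isomorphisms. Induction on $k$ gives two further properties:

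* Every $(k+1)$-seam is a $k$-seam.
* A cut that splits a convex set $C$ is a $k$-seam if and only if its restriction to $C$ is a $k$-seam of $C$.

Let $\mathcal Z_0$ consist of the orders isomorphic to some $K_g$. For $n\ge1$, let $\mathcal Z_n$ consist of the orders isomorphic to a product of $n$ of the orders $X_v$. By (5),
$$X_{v_1}\cdots X_{v_n}\cong\sum_{u\in U}\operatorname{Sh}\big(m(v_1-\lambda\chi(u)+\rho g)\,Z_g:g\in G\big),\tag{8}$$
where $Z_g=K_gX_{v_2}\cdots X_{v_n}$. For $n=1$ this means $Z_g=K_g$. By (7), $Z_g\in\mathcal Z_{n-1}$ in all cases.

An *$n$-shuffle* is an order $\operatorname{Sh}(m_iZ_i:i\in I)$ with $3\le m_i<\omega$ and $Z_i\in\mathcal Z_n$. Its *joints* are the cuts between consecutive copies of $Z_i$ within a summand $m_iZ_i$.

**Lemma 7.** *For every $n\ge0$:*

*(i) No order in $\mathcal Z_n$ has an $n$-seam.*

*(ii) If $n\ge1$, every nonempty final segment of an order in $\mathcal Z_n$ is split by an $(n-1)$-seam.*

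*(iii) The $n$-seams of an $n$-shuffle are exactly its joints, and it has no $(n+1)$-seam.*

*Proof.* For $n=0$, statement (i) follows from Lemma 6 with one-point summands, and (ii) is vacuous.

Assume (i) and (ii) for $n$. We prove (iii) for $n$. Joints are seams, since no $Z_i$ has a countable cofinal or coinitial subset. By (ii) they are $n$-seams. By Lemma 6, any other seam splits a copy of some $Z_i$, and by (i) it is not an $n$-seam. An $(n+1)$-seam would therefore be a joint. But the copy of $Z_i$ immediately to the left of a joint is not split by an $n$-seam. This proves (iii).

By (8), an order in $\mathcal Z_{n+1}$ is a sum of $n$-shuffles over $U$. Lemma 6 and (iii) show that it has no $(n+1)$-seam. Since $U$ has no maximum, every nonempty final segment contains a whole summand, and so is split by an $n$-seam. This proves (i) and (ii) for $n+1$. ∎

**Lemma 8.** *If two $n$-shuffles $\operatorname{Sh}(m_iZ_i:i\in I)$ and $\operatorname{Sh}(m'_jZ'_j:j\in I')$ are isomorphic, then $m_i=m'_j$ and $Z_i\cong Z'_j$ for some $i,j$.*

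*Proof.* By Lemma 7, an isomorphism induces an order isomorphism between the two sets of joints. The maximal finite intervals in the set of joints are exactly the sets of joints of single summands. So the $m_i-1$ joints of a summand $m_iZ_i$ map onto the $m'_j-1$ joints of a summand $m'_jZ'_j$, and $m_i=m'_j$.

There are at least two of these joints. The copy of $Z_i$ between the first two maps onto a copy of $Z'_j$. ∎

### 5.3 Condition (1) is necessary

We use induction on $n$. Suppose $X_{v_1}\cdots X_{v_n}\cong X_{w_1}\cdots X_{w_n}$, and expand both sides as in (8). By Lemma 5(b), the two summands at some common index $u$ are isomorphic. Lemma 8 and the injectivity of $m$ then give $g,h\in G$ with
$$v_1-\lambda\chi(u)+\rho g=w_1-\lambda\chi(u)+\rho h$$
and
$$K_gX_{v_2}\cdots X_{v_n}\cong K_hX_{w_2}\cdots X_{w_n}.$$
Put $g_0=0$ and $g_1=g-h$. Then $w_1-v_1=\lambda g_0+\rho g_1$.

If $n=1$, Lemma 5(a) gives $g_1=0$, as required. If $n>1$, then (7) gives
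$$X_{v_2+\lambda g}X_{v_3}\cdots X_{v_n}\cong X_{w_2+\lambda h}X_{w_3}\cdots X_{w_n}.$$
By induction there are $g_2,\dots,g_n$, with $g_n=0$, such that
$$(w_2+\lambda h)-(v_2+\lambda g)=\rho g_2,\qquad w_i-v_i=\lambda g_{i-1}+\rho g_i\quad(3\le i\le n).$$
The first equation says that $w_2-v_2=\lambda g_1+\rho g_2$. So (1) holds, and Theorem 3 is proved. ∎

## 6. Proof of Theorem 2

**Necessity.** Clearly $0\in\Sigma(X,Y)$. If $p,q,r\in\Sigma(X,Y)$ and $r\le\min(p,q)$, then
$$X^{p+q-r}\cong X^{p-r}Y^q\cong X^{p-r}Y^rY^{q-r}\cong X^pY^{q-r}\cong Y^{p+q-r}.$$

For sufficiency we need a lemma. Its proof is a Euclidean reduction of the kind used for the Fine–Wilf theorem on periods of words. Let $\Gamma(\Sigma,n)$ be the graph on $\{0,\dots,n\}$ in which distinct $i,j$ are adjacent when $|i-j|\in\Sigma$.

**Lemma 9.** *If $\Sigma$ is an Arf monoid and $0,n$ lie in the same component of $\Gamma(\Sigma,n)$, then $n\in\Sigma$.*

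*Proof.* We use induction on $n$, for all Arf monoids simultaneously. The case $n=0$ is clear. If $n>0$, the graph has an edge, so $\Sigma$ has a least positive element $d$, and $d\le n$. The set
$$\Sigma'=\{s-d:s\in\Sigma,\ s\ge d\}$$
is again an Arf monoid. It contains $d$, because $2d\in\Sigma$.

Write $[i]$ for the component of $i$ in $\Gamma(\Sigma',n-d)$. Every non-isolated vertex $i$ of $\Gamma(\Sigma,n)$ satisfies $i\le n-d$ or $i\ge d$. Put $\pi(i)=[i]$ in the first case and $\pi(i)=[i-d]$ in the second. The definitions agree when both apply, because $d\in\Sigma'$.

If $i<j$ are adjacent in $\Gamma(\Sigma,n)$, then $i\le n-d$, $j\ge d$ and $j-d-i\in\Sigma'$. Hence $\pi(i)=\pi(j)$. It follows that $[0]=\pi(0)=\pi(n)=[n-d]$. By induction $n-d\in\Sigma'$, so $n\in\Sigma$. ∎

**Sufficiency.** Let $\Sigma$ be an Arf monoid. Let $G$ be the free abelian group on symbols $x_{s,j}$, where $s\in\Sigma$ and $0<j<s$. For positive $s\in\Sigma$, also put $x_{s,0}=x_{s,s}=0$. Let $N$ be the subgroup of $G\oplus G\oplus\mathbb Z$ generated by
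$$(x_{s,j-1},\,x_{s,j},\,1)\qquad(s\in\Sigma,\ 1\le j\le s).$$
Put $V=(G\oplus G\oplus\mathbb Z)/N$, and define
$$\lambda g=(g,0,0)+N,\qquad \rho g=(0,g,0)+N,\qquad e=(0,0,-1)+N.$$
Apply Theorem 3 and take $X=X_0$ and $Y=X_e$. For $n\ge1$, we have $X^n\cong Y^n$ if and only if there are $g_0,\dots,g_n\in G$ with
$$g_0=g_n=0,\qquad (g_{i-1},g_i,1)\in N\quad(1\le i\le n).\tag{9}$$
If $n\in\Sigma$, then $g_i=x_{n,i}$ solves (9).

Suppose $n\notin\Sigma$. Let $h:\{0,\dots,n\}\to\{0,1\}$ be the indicator function of the component of $0$ in $\Gamma(\Sigma,n)$. Then $h(0)=1$, and $h(n)=0$ by Lemma 9. For $a\in\mathbb Z$ and positive $s\in\Sigma$, put
$$H(a,s)=\begin{cases}h(a)&\text{if }0\le a\le n,\\ h(a+s)&\text{if }0\le a+s\le n,\\ 0&\text{if neither holds.}\end{cases}$$
The first two cases agree when both apply, since $a$ and $a+s$ are then adjacent.

For $0\le i\le n$, define a homomorphism $\varphi_i:G\to\mathbb Z$ on the free generators by
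$$\varphi_i(x_{s,j})=H(i-j,s)-h(i).$$
This formula also holds for $j=0$ and $j=s$, where both sides are zero. Therefore, for $1\le i\le n$ and $1\le j\le s$,
$$\varphi_i(x_{s,j})-\varphi_{i-1}(x_{s,j-1})=h(i-1)-h(i).$$
So the homomorphism
$$(g,g',k)\longmapsto\varphi_i(g')-\varphi_{i-1}(g)+k\big(h(i)-h(i-1)\big)$$
vanishes on $N$. If (9) had a solution, we could apply this homomorphism to $(g_{i-1},g_i,1)$ and sum over $i$. That would give
$$0=\varphi_n(g_n)-\varphi_0(g_0)+h(n)-h(0)=-1,$$
a contradiction. Hence $\Sigma(X,Y)=\Sigma$. ∎

## 7. Sierpiński's fifth question

The following argument uses Ervin's representation of the solutions of $DX\cong X$ [5]. It is close to the classification of the countable solutions by Ervin and Gu [7], and is included to complete the list.

**Proposition 10.** *If $X,Y$ are countable, $X\cong BY$ and $Y\cong CX$, then $X\cong Y$.*

*Proof.* We may assume that $X$ is nonempty and that $B$ and $C$ each have at least two points. Put $D=BC$. Iterating an isomorphism $X\to DX$ assigns an address in $D^\omega$ to each point of $X$. If $I_u$ is the possibly empty set of points with address $u$, then
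$$X=\sum_{u\in D^\omega}I_u,\qquad I_{du}\cong I_u\quad(d\in D).$$
Fix $b\in B$, and let $E$ be the convex set of sequences whose first letter lies in $\{b\}\times C$. Then $\sum_{u\in E}I_u\cong CX\cong Y$.

Each of $D^\omega$ and $E$ has a least element exactly when both $B$ and $C$ do. These least elements differ at most in their first letter, so they carry isomorphic summands. The same holds for greatest elements. It therefore suffices to compare the sums over the sets $D^\circ$ and $E^\circ$ obtained by deleting the endpoints of $D^\omega$ and $E$.

A *cylinder* is the set of all sequences with a given finite prefix. Two sequences $u<u'$ either have a cylinder strictly between them or are adjacent. In the adjacent case, $u$ is eventually constant with value $\max D$, and $u'$ is eventually constant with value $\min D$. In particular, adjacent pairs are disjoint. Call each adjacent pair, and each sequence belonging to no such pair, a *unit*. Both $D^\circ$ and $E^\circ$ are unions of units. Within either set, there is a cylinder between any two units, below each unit, and above each unit.

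Discard the units that carry an empty sum. Colour the countably many remaining units by the isomorphism types of their sums. Prefixing a finite word sends a unit of $D^\circ$ to a unit of the same colour. So every colour occurring in $D^\circ$ occurs in every cylinder. By Skolem's theorem, the sums over $D^\circ$ and $E^\circ$ are the same shuffle, or are both empty. ∎

Together with [5, 6], this answers all five of Sierpiński's questions. We leave open which Arf monoids arise from pairs of *countable* orders.
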